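# Spectral convergence of Fano manifolds without curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Futaki, Honda and Saito proved spectral convergence of the weighted $\bar\partial$-Laplacian for Fano manifolds with a lower Ricci bound, bounded diameter and bounded Ricci potential $F$. We show that an $L^p$ bound on the negative part of $F$, with $p$ larger than the complex dimension, suffices by itself. It implies a diameter bound, Tian's partial $C^0$ estimate, subconvergence to a $\mathbb Q$-Fano variety, and convergence of the whole spectrum. The exponent is sharp for the diameter bound. On every limit, the $1$-eigenspace is isomorphic to the full Lie algebra of holomorphic vector fields. This answers a question of Futaki, Honda and Saito, and removes the hypothesis on vector fields from their decomposition theorem for limit solitons.

## 1. Introduction

Let $X$ be a Fano manifold of complex dimension $m$, and let $\omega\in2\pi c_1(X)$ be a Kähler form. Write $dd^c=\sqrt{-1}\partial\bar\partial$ and $\omega_u=\omega+dd^cu$. Define the Ricci potential $F$ and two probability measures by
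$$\nu=\frac{\omega^m}{\int_X\omega^m},\qquad \operatorname{Ric}\omega-\omega=dd^cF,\qquad \mu=e^F\nu .$$
The weighted $\bar\partial$-Laplacian $L$ is the operator of the form $Q(f)=\int|\bar\partial f|^2d\mu$ on complex-valued functions. Let $\lambda_1\le\lambda_2\le\cdots$ be its positive eigenvalues. Futaki [Fu] proved that $\lambda_1\ge1$, and that $\Lambda_1=\ker(L-1)$ is isomorphic to the Lie algebra $\mathfrak{hol}(X)$ of holomorphic vector fields.

### Previous results

Futaki, Honda and Saito [FHS] study sequences satisfying all three of
$$\operatorname{Ric}\omega_i\ge-\kappa\omega_i,\qquad \operatorname{diam}(X_i,\omega_i)\le D,\qquad |F_i|\le C. \tag{1.1}$$
They prove spectral convergence (Proposition 3.13) and $\lambda_1\ge1$ on the limit (Corollary 4.2). Their Theorem 6.4 extends the Tian–Zhu decomposition [TZ] of $\mathfrak{hol}(X)$ to $\mathbb Q$-Fano limit solitons, *assuming* that every holomorphic vector field is $L^2$ and has a smooth potential. Their Remark 6.6 leaves open when holomorphic vector fields are $L^2$, and when the $L^2$ ones form a Lie algebra.

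The strongest related results I know are the following.

* Liu and Székelyhidi [LS], extending [DS], prove the partial $C^0$ estimate and the algebraicity of limits under a lower Ricci bound and a diameter bound.
* Chen and Wang [CW] prove the partial $C^0$ estimate along the Kähler–Ricci flow. K. Zhang [Z] obtains it from a lower scalar curvature bound together with a Sobolev bound.
* Guo, Phong, Song and Sturm [GPSS] bound diameters by an entropy, without curvature assumptions. Their constants depend on a background Kähler manifold, in particular on its $\alpha$-invariant estimate.
* Guo, Song and Sturm [GSS] prove Gromov–Hausdorff stability under perturbation of the volume form, on a fixed manifold and with a lower Ricci bound.
* For singular solitons, Berman and Witt Nyström [BW] prove that the centralizer of the soliton field is reductive.

### New results

We use either of the following hypotheses, where $F_-=\max(-F,0)$:

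**(A)** $\displaystyle\int_X F_-^{\,p}\,d\nu\le A$, where $p>m$.

**(B)** $\operatorname{Ric}\omega\ge-\kappa\omega$ and $\operatorname{diam}(X,\omega)\le D$.

Each is only a part of (1.1). For example, (A) follows from a lower bound on $F$ alone. Put $\gamma=\frac1m-\frac1p$.

**Theorem 1.** *Assume (A). There are constants $\alpha,c,C>0$ and $k\in\mathbb N$, depending only on $m,p,A$ and not on $X$, such that:*

1. *$\int e^{-\alpha\psi}d\mu+\int|\psi|^pd\nu\le C$ for all $\omega$-psh $\psi$ with $\sup\psi=0$;*
2. *$\nu(B(x,r))\ge cr^{2/\gamma}$ for $r\le1$, and $\operatorname{diam}(X,\omega)\le C$;*
3. *an $L^2(\nu)$-orthonormal basis of $H^0(X,-kK_X)$, for the Hermitian metric with curvature $k\omega$, satisfies $\sum|s_a|^2\ge c$.*

*The diameter bound fails for $p=m$.*

**Theorem 2.** *There is an absolute constant $C$ such that, for any two Kähler forms $\omega,\omega_w\in2\pi c_1(X)$ on any Fano manifold and any $j$,*
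$$\left|\lambda_j(\omega)^{-1}-\lambda_j(\omega_w)^{-1}\right|\le C\sqrt{\operatorname{osc}w}.$$

We now define the limit operator. A $\mathbb Q$-Fano variety is a normal projective klt variety $X$ with $-K_X$ ample. Put $\mathfrak{hol}(X)=H^0(X_{\rm reg},TX)$. A continuous psh metric on $-K_X$ determines a probability measure $\mu$ and a current $\omega$. In coordinates on $X_{\rm reg}$, $\mu=e^{-\phi}dx$ and $\omega=dd^c\phi$, where $dx$ is Lebesgue measure. For a smooth $(1,0)$-vector field $V$ on $X_{\rm reg}$ set
$$\delta_\mu V=V^a\phi_a-\partial_aV^a,\qquad \|V\|^2=\int e^{-\phi}V^a\overline{V^b}\,\phi_{a\bar b}\,dx .$$
These make sense because $\phi_a\in L^2_{\rm loc}$ and the $\phi_{a\bar b}\,dx$ are measures. Let $\mathcal D$ be the space of such fields with compact support in $X_{\rm reg}$. Define
$$Q(f)=\sup_{V\in\mathcal D}\big\{2\operatorname{Re}\langle\delta_\mu V,f\rangle-\|V\|^2\big\},\qquad f\in L^2(\mu). \tag{1.2}$$

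This is a closed Hermitian form, so it defines a self-adjoint operator $L$ on the closure of its domain. If $\omega$ is a smooth Kähler form on $X_{\rm reg}$, then $Q(f)=\int_{X_{\rm reg}}|\bar\partial f|^2d\mu$. Let $\lambda_j(X)\in[0,\infty]$ be the min–max values of $Q$ on functions of mean zero, and let $\Lambda_1=\ker(L-1)$.

**Theorem 3 (main theorem).** *Let $(X_i,\omega_i)$ be $m$-dimensional Fano manifolds satisfying (A) uniformly, or (B) uniformly. After passing to a subsequence, the following hold.*

1. *There are embeddings $X_i\subset\mathbb P^n$ by $|-kK_{X_i}|$ converging to a $\mathbb Q$-Fano variety $X$. The potentials of $\omega_i$ relative to $k^{-1}\omega_{FS}$ converge uniformly, and the limit defines a continuous psh metric on $-K_X$.*
2. *$\lambda_j(X_i)\to\lambda_j(X)$ in $[1,\infty]$ for every $j$, and $\lambda_j(X)\to\infty$ as $j\to\infty$. Normalized eigenfunctions with bounded eigenvalues subconverge strongly in $L^2$ to eigenfunctions of $L$. If the $F_i$ are uniformly bounded above, then $Q$ is densely defined and every $\lambda_j(X)$ is finite.*
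3. *The map $V\mapsto\theta_V:=\delta_\mu V$ is an isomorphism $\mathfrak{hol}(X)\to\Lambda_1$. As distributions on $X_{\rm reg}$,*
$$\partial_{\bar b}\theta_V=\phi_{a\bar b}V^a,\qquad \theta_{[V,W]}=V\theta_W-W\theta_V,$$
*and $\|V\|=\|\theta_V\|_{L^2(\mu)}<\infty$.*

Thus every holomorphic vector field on the limit is $L^2$ and has a potential, and $\Lambda_1$ is a Lie algebra under the Poisson bracket. Moreover, exactly $\dim\mathfrak{hol}(X)$ of the eigenvalues $\lambda_j(X_i)$ tend to $1$. No smoothness of the limit metric is assumed. Under (A), I do not claim that $X$ is a Gromov–Hausdorff limit of $(X_i,\omega_i)$.

**Theorem 4.** *Suppose the limit in Theorem 3 is a Kähler–Ricci soliton. That is, $\omega$ is a smooth Kähler form on $X_{\rm reg}$, and the $(1,0)$-gradient $\xi$ of $F=\log(\mu/\nu)$ is holomorphic there. Then*
$$\mathfrak{hol}(X)=\mathfrak{hol}_0\oplus\bigoplus_{\beta>0}\mathfrak{hol}_\beta,\qquad \mathfrak{hol}_\beta=\{V:-[\xi,V]=\beta V\}.$$
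*The subalgebra $\mathfrak{hol}_0$ is maximal reductive, and $\bigoplus_{\beta>0}\mathfrak{hol}_\beta$ is the Lie algebra of the unipotent radical of $\operatorname{Aut}(X)$.*

To my knowledge, Theorems 1–3 are new, and Theorem 3(3) is new even under (1.1). Theorem 4 is [FHS, Theorem 6.4] with no hypothesis on vector fields and for a larger class of limits. Its reductivity assertion is already in [BW], and the sign of the weights should also be accessible algebraically through [BLXZ]. Our proof uses neither.

## 2. Continuity of the spectrum in the potential

In this section $X$ is a Fano manifold. For a smooth volume form $\sigma=e^{-\phi}dx$, put $\operatorname{Ric}\sigma=dd^c\phi$ and define $\delta_\sigma$ as above. Then
$$\int(\delta_\sigma V)\bar f\,d\sigma=\int V\bar f\,d\sigma.$$
Write
$$\omega(V)=\omega_{a\bar b}V^a\overline{V^b},\qquad \operatorname{grad}_\omega f=\omega^{a\bar b}f_{\bar b}\,\partial_a,\qquad B(V)=\partial_{\bar b}V^a\,\overline{\partial_{\bar a}V^b}.$$
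We have $\operatorname{Ric}\mu=\omega$ and $L=\delta_\mu\operatorname{grad}_\omega$. For any $\sigma$ and any Kähler form $\eta$, the operator $\delta_\sigma\operatorname{grad}_\eta$ is elliptic and self-adjoint on $L^2(\sigma)$, with kernel the constants.

The real function $B(V)$ does not depend on a metric. If $V=\operatorname{grad}_\eta h$ for *some* Kähler form $\eta$, then $\partial_{\bar b}V^a=h_{\bar a\bar b}$ at the centre of $\eta$-normal coordinates. Hence
$$B(V)=|\bar\partial V|^2_\eta\ge0. \tag{2.1}$$

We use the Bochner–Kodaira identity in the following form, valid for all $\sigma$ and $V$:
$$\int|\delta_\sigma V|^2d\sigma=\int\big((\operatorname{Ric}\sigma)(V)+B(V)\big)\,d\sigma. \tag{2.2}$$
Indeed, the left side equals $\int\bar V(\delta_\sigma V)\,d\sigma$. With $W^a=\overline{V^b}\partial_{\bar b}V^a$, direct differentiation gives
$$\bar V(\delta_\sigma V)=(\operatorname{Ric}\sigma)(V)+B(V)+\delta_\sigma W,$$
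and $\delta_\sigma W$ has integral zero.

For $g\in L^2(\mu)$ put $g^\circ=g-\int g\,d\mu$ and
$$N(g)=\langle g^\circ,L^{-1}g^\circ\rangle=\sup_{\int f d\mu=0}\{2\operatorname{Re}\langle g,f\rangle-Q(f)\}.$$
Then $N^{1/2}$ is a seminorm, $N(g)\le\|g\|^2$, and
$$N(\delta_\mu V)\le\int\omega(V)\,d\mu, \tag{2.3}$$
with equality for $\omega$-gradients.

**Lemma 2.1.** *Let $\omega'\in2\pi c_1(X)$ be another Kähler form, with measure $\mu'=e^{-w}\mu$. Suppose $B(V)\ge0$. Put $d=\operatorname{osc}w$ and $E=\|\delta_\mu V\|^2_\mu$. Then*
$$\int\omega'(V)\,d\mu\le2e^dE. \tag{2.4}$$
*If $d\le1$, then also*
$$\|\delta_{\mu'}V-\delta_\mu V\|_\mu^2\le16\,dE,\qquad \int\omega'(V)\,d\mu'\le\int\omega(V)\,d\mu+14\sqrt d\,E. \tag{2.5}$$

*Proof.* We may assume $d>0$. We have $\omega'=\omega_w$, $|w|\le d$, and $\delta_{\mu'}V=\delta_\mu V+Vw$. For $s>0$, apply (2.2) to $\sigma=e^{sw}\mu$, whose Ricci form is $(1+s)\omega-s\omega'$:
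$$\int\big(|\delta_\mu V-sVw|^2+s\,\omega'(V)\big)e^{sw}d\mu=\int\big((1+s)\omega(V)+B(V)\big)e^{sw}d\mu .$$
Every term is nonnegative. Put $a=\int\omega(V)d\mu$, so that $E=a+\int B(V)d\mu\ge a$. Then
$$\|\delta_\mu V-sVw\|_\mu^2+s\int\omega'(V)\,d\mu\le e^{sd}(sa+E).$$

Taking $s=1$ gives (2.4). Taking $s=1/d$ gives
$$\|Vw\|_\mu\le\big(d+\sqrt{e(d+d^2)}\big)\sqrt E\le4\sqrt{dE}.$$
Taking $s=d^{-1/2}$ gives
$$\int\omega'(V)\,d\mu'\le e^{2\sqrt d}(a+\sqrt d\,E)\le a+14\sqrt d\,E.\qquad\square$$

**Proof of Theorem 2.** We may assume $d\le1$. For smooth $g$ take $V=\operatorname{grad}_\omega L^{-1}g^\circ$. Then $g^\circ=\delta_{\mu'}V-Vw$, so (2.3) and (2.5) give
$$N'(g)^{1/2}\le\big(N(g)+14\sqrt d\,\|g\|_\mu^2\big)^{1/2}+\|Vw\|_{\mu'}.$$
Squaring, and using the symmetry between $\omega$ and $\omega'$, we obtain
$$|N'(g)-N(g)|\le C\sqrt d\,\|g\|_\mu^2\qquad(g\in L^2). \tag{2.6}$$
Now $\lambda_j^{-1}$ is the maximum, over $j$-dimensional subspaces, of the minimum of $N(g)/\|g\|_\mu^2$. Since $e^{-d}\mu\le\mu'\le e^d\mu$, the theorem follows. $\square$

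## 3. Estimates from the Ricci potential

We use three known facts.

* **Berndtsson's theorem** [B1, Theorem 1.1]. If a family $\phi_t$ of metrics on $-K_X$ is psh jointly in $(t,x)$ and independent of $\operatorname{Im}t$, then $\log\int e^{-\phi_t}$ is concave in $\operatorname{Re}t$.
* **Yau's theorem** [Y]. Besides the Calabi conjecture, we use Theorem 4 of that paper. The equation $\omega_w^m=e^{G(x,w)}\omega^m$ has a smooth solution with $\omega_w>0$ if $G$ is smooth and nondecreasing in its second variable, and $\int e^{G(x,\psi)}d\nu=1$ for some smooth $\psi$.
* **De Giorgi's lemma.** Suppose $\tau\ge0$ is nonincreasing and $t^p\tau(s+t)\le C\tau(s)^{p/m}$ for $s\ge s_0$ and $t>0$. Then $\tau(s)=0$ for $s>s_0+C'\tau(s_0)^\gamma$, where $C'=C'(C,m,p)$.

The truncation in the next lemma comes from [B2]; see [Be] for a related use of log-concavity. The use of auxiliary Monge–Ampère equations follows [GPT, GPSS]. The difference here is that no $\alpha$-invariant estimate is available at the start.

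**Lemma 3.1.** *Let $\psi\le0$ be smooth and $\omega$-psh, with $\mu(\psi\ge-R)\ge\tau>0$. Then*
$$\mu(\psi\le-t)\le e^{-\tau t/(2R+2)}\qquad(t\ge R+1).$$

*Proof.* Apply Berndtsson's theorem to $\phi+\max(\psi,-\operatorname{Re}t)$. It shows that
$$\ell(t)=\log\int e^{-(\psi+t)_+}d\mu$$
is concave. We have $\ell(0)=0$ and $e^{\ell(R+1)}\le1-\tau(1-e^{-1})\le e^{-\tau/2}$. Thus $\ell(t)\le-\tau t/(2R+2)$ for $t\ge R+1$. Finally, $\mu(\psi\le-t)\le e^{\ell(t)}$. $\square$

**Lemma 3.2.** *Assume (A). Let $\psi\le0$ be smooth and $\omega$-psh, with $\nu(\psi\ge-R)\ge\tau>0$. Then*
$$\int e^{-\alpha\psi}d\mu+\int|\psi|^pd\nu\le C,$$
*where $\alpha,C>0$ depend only on $p,A,R,\tau$.*

*Proof.* For every Borel set $S$ and every $T>0$,
$$\nu(S)\le e^T\mu(S)+AT^{-p}. \tag{3.1}$$
So $\mu(\psi\ge-R)$ is bounded below, and Lemma 3.1 bounds the first integral. The set $\{\alpha|\psi|\le2F_-\}$ contributes at most $(2/\alpha)^pA$ to the second. On its complement $\nu\le e^{\alpha|\psi|/2}\mu$, so the first bound controls the rest. $\square$

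Put $\Delta=\operatorname{tr}_\omega dd^c$ and $\tau_0=2^{-m-2}$.

**Lemma 3.3.** *Assume (A). Let $\Omega$ be open with $\nu(\Omega)\le\tau_0$. Suppose $v\in C^2(\Omega)\cap C^0(\bar\Omega)$ satisfies $\Delta v\ge-1$ in $\Omega$ and $v\le0$ on $\partial\Omega$. Then $\sup v\le C(m,p,A)\,\nu(\Omega)^\gamma$.*

*Proof.* Fix $s>0$, let $S_s=\{v\ge s\}$, and take $\tau$ with $\nu(S_s)<\tau\le2\tau_0$. Choose a smooth $h\ge0$ with $h\ge1/(2\tau)$ on $S_s$ and $\int h\,d\nu\le\frac12$. Solve
$$\omega_w^m=(h+e^w)\,\omega^m .$$
At a maximum of $w$ we have $h+e^w\le1$, so $w\le0$ everywhere. Also $\int e^wd\nu\ge\frac12$, so $\nu(w\ge-\log4)\ge\frac14$. Lemma 3.2 gives $\int|w|^pd\nu\le C$.

On $S_s$, the arithmetic–geometric mean inequality gives
$$\Delta w\ge m\big((2\tau)^{-1/m}-1\big)\ge\tfrac14\tau^{-1/m}.$$
Hence $v-s+5\tau^{1/m}w$ has positive Laplacian on $S_s$. A positive maximum over $S_s$ would lie in the open set $\{v>s\}$, which is impossible. Therefore $v-s\le5\tau^{1/m}|w|$ on $S_s$.

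Integrate the $p$-th power and let $\tau\downarrow\nu(S_s)$. This gives $t^p\nu(S_{s+t})\le C\nu(S_s)^{p/m}$, and De Giorgi's lemma finishes the proof. $\square$

**Proof of Theorem 1(1).** By decreasing regularization we may assume that $\psi$ is smooth. Then $\Delta\psi\ge-m$. If $\nu(\psi>-R)\le\tau_0$, Lemma 3.3 applied to $(\psi+R)/m$ gives $R\le C$. So $\nu(\psi>-R)>\tau_0$ for a uniform $R$, and Lemma 3.2 applies. $\square$

**Proof of Theorem 1(2).** Apply Lemma 3.3 to a multiple of the first Dirichlet eigenfunction of a smooth domain $\Omega$ with $\nu(\Omega)\le\tau_0$. The first eigenvalue is then at least $c\,\nu(\Omega)^{-\gamma}$. By exhaustion, the same holds for any open set of measure at most $\tau_0$.

We conclude as in [Ca]. Put $y(r)=r^{-2/\gamma}\nu(B(x,r))$. Testing with $(r-\operatorname{dist}(x,\cdot))_+$ gives
$$y(r/2)\le Cy(r)^{1+\gamma}\qquad\text{whenever }\nu(B(x,r))\le\tau_0.$$
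If $y(r)$ were below a small uniform constant for some $r\le1$, then $y(2^{-j}r)$ would decay faster than any exponential in $j$. This is impossible on a smooth manifold. So $y\ge c$ on $(0,1]$. Packing disjoint unit balls along a minimizing geodesic now bounds the diameter. $\square$

The next lemma is a form of Kołodziej's stability estimate.

**Lemma 3.4.** *Let $u,v$ be smooth with $\omega_u>0$ and $\omega_v\ge0$, and let $\sigma=\omega_u^m/\int\omega^m$. Suppose $\int|\psi|^pd\sigma\le M$ for all smooth $\omega$-psh $\psi$ with $\sup\psi=0$. If $\sigma(v-u\ge s)<1$, then*
$$\sup(v-u)\le s+C\,\sigma(v-u\ge s)^\gamma,$$
*where $C$ depends only on $m,p,M$ and an upper bound for $\operatorname{osc}v$.*

*Proof.* Add the same constant to $u$ and $v$ so that $\inf v=0$. Let $S_s=\{v-u\ge s\}$, take $\sigma(S_s)<\tau<1$, and put $\epsilon=\tau^{1/m}$. Choose a smooth $h>0$ with $\int h\,d\sigma=1$ and $h>1/\tau$ on $S_s$. Solve $\omega_w^m=h\,\omega_u^m$ with $\sup w=0$.

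A positive maximum of $(1-\epsilon)v+\epsilon w-u-s$ would lie in $S_s$. At that point $\epsilon\omega_w\le\omega_u$, so $\tau h\le1$, a contradiction. Thus $v-u-s\le\epsilon(|w|+\operatorname{osc}v)$. It follows that $t^p\sigma(S_{s+t})\le C\sigma(S_s)^{p/m}$. The same holds at every larger level $s$, so De Giorgi's lemma applies. $\square$

Following K. Zhang [Z], we pass to a metric of positive Ricci curvature.

**Lemma 3.5.** *Assume (A), and let $\eta=\omega_f$ solve $\eta^m=e^F\omega^m$. Then $\operatorname{osc}f\le C$, $\operatorname{Ric}\eta>0$ and $\operatorname{diam}(X,\eta)\le C$, with $C=C(m,p,A)$.*

*Proof.* Normalize $\sup f=0$. By Theorem 1(1), $\mu(-f\ge s)\le\frac12$ for a uniform $s$. Lemma 3.4 with $u=f$, $v=0$ and $\sigma=\mu$ bounds $f$. We have $\operatorname{Ric}\eta=\omega$, so the Ricci potential of $\eta$ is $-f-\log\int e^{-f}d\mu$. It is uniformly bounded, so Theorem 1(2) applies to $\eta$. $\square$

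We also need the following result. It is [LS, Theorems 1.1 and 1.2], with the embeddings constructed as in [DS, §4]. The required volume bound holds because $c_1(X)^m\ge1$.

**Theorem (Liu–Székelyhidi).** *Under (B), there are $k,c$ depending only on $m,\kappa,D$ with the following properties. An $L^2(\nu)$-orthonormal basis of $H^0(X,-kK_X)$ satisfies $\sum|s_a|^2\ge c$, and embeds $X$ in a projective space of bounded dimension. For a sequence satisfying (B), the images subconverge, with multiplicity one, to a normal variety. The embeddings subconverge to a homeomorphism from the Gromov–Hausdorff limit onto that variety.*

**Proof of Theorem 1(3).** Apply this theorem to $\eta$. Since $\operatorname{osc}f\le C$, for each $x$ there is a section $s\ne0$ with $|s(x)|^2\ge c\int|s|^2d\mu$, where norms use the metric of curvature $k\omega$. Theorem 1(1) applied to $k^{-1}\log|s|^2$, together with Jensen's inequality, gives
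$$\sup|s|^2\le C\int|s|^2d\mu. \tag{3.2}$$
Hence $|s(x)|^2\ge c\int|s|^2d\nu$. $\square$

**Sharpness.** We use radial metrics, as in [GGZ]. Let $b>0$ be smooth on $\mathbb R$, equal to $(t\log|t|)^{-2}$ for $t\le-3$ and to $e^{-t}$ for $t\ge3$. Choose smooth $0<b_j\le b$, equal to $b$ on $[-j,\infty)$ and to a multiple of $e^t$ near $-\infty$. Define $a_j$ by
$$a_j''=(m+1)\,b_j\Big/\int b_j,\qquad a_j(-\infty)=a_j'(-\infty)=0.$$
With $t=\log|z|^2$, the forms $dd^ca_j(t)$ extend to Kähler forms in $2\pi c_1(\mathbb P^m)$.

In the variable $t$, the measures $\nu_j$ and $\mu_j$ are uniformly comparable to $(a_j')^{m-1}a_j''\,dt$ and $e^{mt-a_j}dt$. The functions $a_j-(m+1)t_+$ are uniformly bounded, so $(F_j)_-\le C+m\,t_-$. Therefore
$$\int(F_j)_-^m\,d\nu_j\le C+C\int_3^\infty\frac{dt}{t(\log t)^{2m}}\le C.$$
The diameters are at least $c\int_3^j(t\log t)^{-1}dt$, which tends to infinity. This completes the proof of Theorem 1.

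**Remark 3.6.** The bound $\int e^{-\alpha\psi}d\mu\le C$, and hence (3.2), also holds under (B). Indeed, $F\le C$ by [FHS, Proposition 4.10]. The lower bound for the Green function [BM, Theorem 3.2] gives $\int|\psi|\,d\nu\le C$ when $\sup\psi=0$. Thus $\int|\psi|\,d\mu\le C$, and Lemma 3.1 applies.

## 4. The limit variety: proof of Theorem 3(1)

In case (A), let $\eta_i$ be given by Lemma 3.5. In case (B), let $\eta_i=\omega_i$. Embed $X_i$ by orthonormal bases for $\eta_i$. Pass to a subsequence such that $X_i\subset\mathbb P^n$ converges to a normal variety $X$. Near a point of $X_{\rm reg}$, the $X_i$ are holomorphic graphs over a fixed ball, and they converge smoothly.

Let $\omega_0=k^{-1}dd^c\log|Z|^2$. Let $\mu_{0,i}$ be the probability measure on $X_i$ with Ricci form $\omega_0$. Write
$$\mu_i=e^{-u_i}\mu_{0,i},\qquad \omega_i=\omega_0+dd^cu_i.$$
Up to a constant, $u_i=-k^{-1}\log\sum|s_a|^2$. The sum is bounded below by the Liu–Székelyhidi theorem. It is bounded above by (3.2), because $\mu_i\le C\eta_i^m/\int\eta_i^m$. Hence $|u_i|\le C$. Consequently
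$$\int_{X_i}e^{-\alpha(\psi-\sup\psi)}d\mu_{0,i}\le C\qquad\text{for all $\omega_0$-psh $\psi$ on $X_i$}. \tag{4.1}$$

The Gauss equation gives $\operatorname{Ric}(\omega_0|_{X_i})\le k(m+1)\omega_0$. So the logarithm of the density of $\omega_0^m/\int\omega_0^m$ with respect to $\mu_{0,i}$ is $k(m+1)\omega_0$-psh. Its $\mu_{0,i}$-mean is nonpositive by Jensen's inequality. By (4.1) it is bounded above, so
$$\omega_0^m\le C\mu_{0,i}. \tag{4.2}$$

Let $P_a$ be homogeneous polynomials of a common degree $l$ that cut out $X_{\rm sing}$. Put
$$\rho=\frac1{2kl}\log\frac{\sum|P_a|^2}{|Z|^{2l}}-\text{const}\le0,\qquad\text{so that}\qquad dd^c\rho\ge-\tfrac12\omega_0.$$
If $X$ is smooth, take $\rho=0$. Since $\sup_{X_i}\rho$ is bounded below, (4.1) gives
$$\mu_{0,i}(\rho<-t)\le Ce^{-\alpha t}. \tag{4.3}$$

**The limit is $\mathbb Q$-Fano.** In graph coordinates, $\mu_{0,i}=e^{-\phi_{0,i}}dx$, where $\phi_{0,i}$ is a smoothly convergent potential plus a pluriharmonic function. By (4.2), $\phi_{0,i}$ is locally bounded above. It cannot tend to $-\infty$, since the total mass is one. By Harnack's theorem, a subsequence of $\mu_{0,i}$ converges smoothly on $X_{\rm reg}$ to a volume form $\mu_0$ with Ricci form $\omega_0$. By (4.3), $\mu_0(X_{\rm reg})=1$.

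Scale the isomorphisms $\mathcal O(1)|_{X_i}\cong-kK_{X_i}$ to be isometries for the Fubini–Study metric and the metric induced by $\mu_{0,i}$. By Montel's theorem they subconverge to an isometric isomorphism on $X_{\rm reg}$. Normality gives $-kK_X\cong\mathcal O_X(1)$. Since $\mu_0$ has finite mass, $X$ is klt [BBEGZ, Lemma 3.2].

**The potentials converge uniformly.** We show that, along a subsequence, there is a continuous $\omega_0$-psh function $u$ on $X$ such that $u_i(x_i)\to u(x)$ whenever $x_i\to x$.

In case (B), the gradient estimate for holomorphic sections [DS, Proposition 2.1], which needs only a lower Ricci bound and a Sobolev bound, makes $u_i$ uniformly Lipschitz for $\omega_i$. The claim follows from Arzelà–Ascoli and the Liu–Székelyhidi homeomorphism.

In case (A), pass to a subsequence with $u_i\to u$ in $L^1_{\rm loc}(X_{\rm reg})$. The bounded $\omega_0$-psh function $u$ extends to the normal variety $X$ by upper semicontinuous regularization. By [CGZ, Theorem B and Corollary 1.2], every $\omega_0$-psh function on $X$ is a decreasing limit of restrictions of smooth $\omega_0$-psh functions on $\mathbb P^n$. After a slight scaling we obtain $v_j\in C^\infty(\mathbb P^n)$ such that $\omega_0+dd^cv_j>0$, $v_j\ge u$ on $X$, and $v_j\to u$ pointwise and boundedly on $X$.

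For $s>0$,
$$\limsup_i\mu_{0,i}(v_j-u_i\ge s)\le s^{-1}\int_X(v_j-u)\,d\mu_0\longrightarrow0\qquad(j\to\infty).$$
By (3.1), $\limsup_i\nu_i(v_j-u_i\ge s)$ also tends to zero. Apply Lemma 3.4 on $(X_i,\omega_0)$ with $(u,v)=(u_i,v_j)$ and $\sigma=\nu_i$. The moment bound is uniform by Theorem 1(1), and $\limsup_i\operatorname{osc}_{X_i}v_j$ is bounded independently of $j$. Hence
$$\epsilon_j:=\limsup_i\,\sup_{X_i}(v_j-u_i)_+\longrightarrow0.$$

Next fix $j$ and apply Lemma 3.4 with $(u,v)=(v_j,u_i)$. Now $\sigma\le C_j\mu_{0,i}$ by (4.2), so (4.1) supplies the moment bound. Since $\sigma(u_i-v_j\ge s)\to0$ for every $s>0$, we get $\sup_{X_i}(u_i-v_j)_+\to0$.

Thus $\limsup_i\sup_{X_i}|u_i-v_j|\le\epsilon_j$. It follows that $0\le v_j-u\le\epsilon_j$ almost everywhere on $X$, and hence everywhere by plurisubharmonicity. This proves the claim.

The limit measure is $\mu=e^{-u}\mu_0$, and the limit current is $\omega=\omega_0+dd^cu$. $\square$

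In both cases we have the following approximation property. In case (B) it follows from [CGZ] and Dini's theorem.

**(U)** *For each $\epsilon>0$ there is $v\in C^\infty(\mathbb P^n)$ with $\omega'=\omega_0+dd^cv>0$ and $|v-u_i|\le\epsilon$ on $X_i$ for all large $i$.*

We denote the objects attached to $(X_i,\omega')$ by $\mu_i',L_i',Q_i',N_i'$.

## 5. Spectral convergence: proof of Theorem 3(2)

Identify compact subsets of $X_{\rm reg}$ with subsets of $X_i$ by embeddings that converge smoothly to the inclusion. Say that $g_i\to g$ *weakly* if $\|g_i\|_{\mu_i}$ is bounded and $g_i\rightharpoonup g$ in $L^2_{\rm loc}(X_{\rm reg})$. Say that it converges *strongly* if also $\|g_i\|\to\|g\|$. By (4.3), the restrictions of a continuous function on $\mathbb P^n$ converge strongly. Hence every $g\in L^2(\mu)$ is a strong limit of smooth functions.

If continuous psh functions converge locally uniformly, their complex Hessians converge weakly as measures. Integration by parts shows that their gradients converge in $L^2_{\rm loc}$. So if vector fields $V_i$ converge smoothly to $V\in\mathcal D$, with supports in a fixed compact set, then
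$$\delta_{\mu_i}V_i\to\delta_\mu V\ \text{ strongly},\qquad \int\omega_i(V_i)\,d\mu_i\to\|V\|^2. \tag{5.1}$$

On $X$ define
$$N(g)=\lim_{\epsilon\downarrow0}\ \inf\big\{\|V\|^2:\ V\in\mathcal D,\ \|\delta_\mu V-g^\circ\|\le\epsilon\big\}.$$
By (1.2) and the Fenchel–Moreau theorem, $N$ and $Q$ are Legendre dual on functions of mean zero, for the pairing $2\operatorname{Re}\langle\cdot,\cdot\rangle$.

**Lemma 5.1.** *For $0<\epsilon<1$ there are smooth functions $\chi,\psi:\mathbb P^n\to[0,1]$ such that $\chi=0$ near $X_{\rm sing}$, $\chi=1$ on $\{\rho\ge-1/\epsilon\}$, and*
$$\omega_0+dd^c\psi\ge\tfrac12\omega_0+\epsilon^{-1}\sqrt{-1}\,\partial\chi\wedge\bar\partial\chi.$$

*Proof.* Since $\int_1^\infty dt/t$ diverges, there is a smooth $b:\mathbb R\to[0,1]$ that vanishes near $-\infty$, equals $1$ on $[-1/\epsilon,\infty)$, and satisfies $\int|t|\,b'(t)^2dt\le\epsilon$. Put
$$a(t)=\epsilon^{-1}\int_{-\infty}^t(t-s)\,b'(s)^2ds.$$
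For $t\le0$ we have $0\le a\le1$, $0\le a'\le1$ and $a''=\epsilon^{-1}b'^2$. Take $\chi=b(\rho)$ and $\psi=a(\rho)$. $\square$

**Proposition 5.2.** *If $g_i\to g$ strongly, then $N_i(g_i)\to N(g)$.*

*Proof.* We may assume that all means vanish. For $V\in\mathcal D$ choose $V_i$ as in (5.1). By (2.3),
$$N_i(g_i)^{1/2}\le\Big(\int\omega_i(V_i)\,d\mu_i\Big)^{1/2}+\|\delta_{\mu_i}V_i-g_i\|.$$
Therefore $\limsup N_i(g_i)\le N(g)$.

For the reverse inequality, pass to a subsequence along which $N_i(g_i)$ tends to its lower limit $\ell$. Fix $\epsilon>0$. Take $v$ from (U), take $\chi,\psi$ from Lemma 5.1, and take $\zeta\in C^\infty(\mathbb P^n)$ with $\|\zeta-g\|_\mu\le\epsilon$. Below, $o(1)$ denotes quantities whose upper limit in $i$ tends to zero with $\epsilon$.

Solve $L_i'h_i=\zeta-\int\zeta\,d\mu_i'$ with $\int h_i\,d\mu_i'=0$, and put $V_i=\operatorname{grad}_{\omega'}h_i$. The $h_i$ are bounded in $L^2$, and the coefficients of $L_i'$ converge smoothly on $X_{\rm reg}$. By elliptic regularity, $V_i$ subconverges smoothly on $X_{\rm reg}$ to a field $V$.

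By (2.5) and (2.6),
$$\|\delta_{\mu_i}V_i-g_i\|=o(1),\qquad \int\omega_i(V_i)\,d\mu_i\le N_i'(\zeta)+o(1)\le\ell+o(1).$$
By Lemma 5.1 and (2.4),
$$\int|V_i\chi|^2d\mu_i'\le\epsilon\int(\omega_0+dd^c\psi)(V_i)\,d\mu_i'\le C\epsilon.$$
Here $C$ is independent of $\epsilon$, because $\operatorname{osc}_{X_i}(\psi-v)$ and $\|\zeta\|_{\mu_i'}$ are uniformly bounded for large $i$. Also $\|(1-\chi)g_i\|=o(1)$.

Since $\delta_{\mu_i}(\chi V_i)=\chi\,\delta_{\mu_i}V_i-V_i\chi$, (5.1) shows that $\chi V\in\mathcal D$ satisfies
$$\|\delta_\mu(\chi V)-g\|=o(1),\qquad \|\chi V\|^2\le\ell+o(1).$$
Letting $\epsilon\to0$ gives $N(g)\le\ell$. $\square$

**Proposition 5.3.** *If $g_i\to0$ weakly, then $N_i(g_i)\to0$.*

*Proof.* By (U) and (2.6), it suffices to prove $N_i'(g_i)\to0$ for each fixed $v$. Write $N_i'(g_i)=\int g_i\bar h_i\,d\mu_i'$, where $h_i$ is the mean-zero solution of $L_i'h_i=g_i-\int g_i\,d\mu_i'$. Both $\|h_i\|$ and $Q_i'(h_i)$ are bounded. The interior estimate for $\bar\partial$ and Rellich's theorem make $(h_i)$ precompact in $L^2_{\rm loc}(X_{\rm reg})$. It remains to show that $|h_i|^2\mu_i'$ does not concentrate near $X_{\rm sing}$.

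Cover $\mathbb P^n$ by coordinate balls $U$ of radius $r$ whose doubles have overlap bounded independently of $r$. Each $X_i\cap2U$ is Stein. Regard functions on it as $(m,0)$-forms with values in $-K_{X_i}$. Give this bundle the metric $e^{-|z-z_U|^2/r^2}\mu_i'$, where $z_U$ is the centre of $U$. Its curvature is at least $cr^{-2}\omega'$. The Hörmander–Demailly estimate [De, VIII.6] gives $y$ with $\bar\partial y=\bar\partial h_i$ and
$$\int_{X_i\cap2U}|y|^2d\mu_i'\le Cr^2\int_{X_i\cap2U}|\bar\partial h_i|^2_{\omega'}\,d\mu_i'.$$

By (4.2), the holomorphic function $h_i-y$ is bounded in $L^2(\omega_0^m)$. The mean value inequality on analytic subvarieties bounds it by $C(r)$ on $X_i\cap U$. Summing over the balls and using (4.3),
$$\int_{\{\rho<-t\}}|h_i|^2d\mu_i'\le Cr^2+C(r)e^{-\alpha t}.$$
Choose $r$ small and then $t$ large. $\square$

**End of the proof.** By Proposition 5.2, $N(g)=\langle g,Gg\rangle$ for a self-adjoint operator $0\le G\le1$. Let $G_ig=L_i^{-1}g^\circ$. Both propositions also hold along subsequences.

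A weakly convergent sequence is the sum of a strongly convergent one and a weakly null one. So $N_i(g_i)\to N(g)$ whenever $g_i\to g$ weakly. By polarization,
$$\langle f_i,G_ig_i\rangle\to\langle f,Gg\rangle$$
for any two weakly convergent sequences. Hence $G_ig_i\to Gg$ weakly. Taking $f_i=G_ig_i$ shows that this convergence is strong.

The operator $G$ is compact. Otherwise there would be a weakly null sequence in $L^2(\mu)$ on which $N\ge c>0$, and a diagonal sequence of strong approximations would contradict Proposition 5.3. By Legendre duality, $Q$ is the form of $G^{-1}$ on functions of mean zero, with value $+\infty$ off the range of $G^{1/2}$. So the max–min values of $G$ are the $1/\lambda_j(X)$. In particular $\lambda_1(X)\ge1$ and $\lambda_j(X)\to\infty$.

Approximating eigenfunctions of $G$ strongly gives $\liminf1/\lambda_j(X_i)\ge1/\lambda_j(X)$. Conversely, suppose $1/\lambda_j(X_i)\to\ell>0$ along a subsequence. Each of the first $j$ orthonormal eigenfunctions satisfies an equation $f_i=\lambda G_if_i$ with $\lambda$ bounded. So they subconverge strongly to orthonormal eigenfunctions of $G$ with eigenvalues at least $\ell$. Thus $\ell\le1/\lambda_j(X)$. This proves convergence of the eigenvalues, and the same argument proves convergence of eigenfunctions.

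Finally, suppose $F_i\le C$ and $f\in C^\infty(\mathbb P^n)$. By (1.2) and (5.1),
$$Q(f)\le\liminf Q_i(f)\le C_f\liminf\int_{X_i}\omega_0\wedge\omega_i^{m-1}<\infty.$$
So $Q$ is densely defined. $\square$

## 6. The first eigenspace: proof of Theorem 3(3)

We solve the divergence equation for one metric by a gradient field of another. This device comes from Berndtsson [B1]. We use it in both directions.

**Step 1: every $f\in\Lambda_1$ is of the form $\theta_V$.** Choose smooth $f_i\to f$ strongly, with $\int f_i\,d\mu_i=0$. Solve
$$\delta_{\mu_i}W_i=f_i,\qquad W_i=\operatorname{grad}_{\omega_0}h_i,\qquad \int h_i\,d\mu_{0,i}=0.$$
Since $\lambda_1(X_i,\omega_0)\ge1$ and $|u_i|\le C$,
$$\|h_i\|^2\le C\int\omega_0(W_i)\,d\mu_i=C\langle f_i,h_i\rangle.$$
So $W_i$ is bounded in $L^2(\omega_0,\mu_i)$. By (2.1)–(2.3) and Proposition 5.2,
$$\int|\bar\partial W_i|^2_{\omega_0}d\mu_i=\|f_i\|^2-\int\omega_i(W_i)\,d\mu_i\le\|f_i\|^2-N_i(f_i)\longrightarrow\|f\|^2-N(f)=0.$$
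Hence $W_i$ subconverges in $W^{1,2}_{\rm loc}(X_{\rm reg})$ to some $V\in\mathfrak{hol}(X)$. Passing to the limit in $f_i=W_i^a\partial_a\phi_i-\partial_aW_i^a$ gives $f=\theta_V$.

**Step 2: the Fubini–Study potentials.** Let $V\in\mathfrak{hol}(X)$. By normality, $V$ extends to a derivation of $\mathcal O_X$. It therefore generates automorphisms $\Psi_t$, $t\in\mathbb C$, and acts on $H^0(X,-kK_X)$ by the Lie derivative $\mathcal L_V$. If $s_a$ are the coordinate sections, then
$$\theta_V^0:=\delta_{\mu_0}V=\frac{\sum(\mathcal L_Vs_a)\,\overline{s_a}}{k\sum|s_a|^2}.$$
This is locally the restriction of a smooth ambient function. We may therefore extend it to $\mathbb P^n$, linearly in $V$. On $X_{\rm reg}$ we have $\operatorname{grad}_{\omega_0}\theta^0_V=V$.

Write $\Psi_t^*\mu_0=e^{-w_t^0}\mu_0$, so that $\partial_tw_t^0=\theta_V^0\circ\Psi_t$. For $f\in C^\infty(\mathbb P^n)$, differentiate the identity $\int(f\circ\Psi_t)e^{-w_t^0}d\mu_0=\int f\,d\mu_0$ at $t=0$. This gives $\int Vf\,d\mu_0=\int f\theta^0_V\,d\mu_0$. Taking $f=1$ and $f=\overline{\theta^0_V}$, we obtain
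$$\int\theta_V^0\,d\mu_0=0,\qquad \int|\theta^0_V|^2d\mu_0=\int\omega_0(V)\,d\mu_0=:q(V).$$
The Hermitian form $q$ is positive definite.

**Step 3: $\dim\Lambda_1\ge r:=\dim\mathfrak{hol}(X)$.** Let $g_i$ be $\theta^0_V|_{X_i}$ minus its $\mu_{0,i}$-mean. Use the subscript $0,i$ for objects attached to $(X_i,\omega_0)$. By Step 2, smooth convergence on $X_{\rm reg}$, and (4.3), both $\|g_i\|^2_{\mu_{0,i}}$ and $Q_{0,i}(g_i)$ tend to $q(V)$. Therefore
$$N_{0,i}(g_i)\ge2\|g_i\|^2_{\mu_{0,i}}-Q_{0,i}(g_i)\longrightarrow q(V).$$

Now solve
$$\delta_{\mu_{0,i}}W_i=g_i,\qquad W_i=\operatorname{grad}_{\omega_i}h_i.$$
By (2.2),
$$\|g_i\|^2_{\mu_{0,i}}=\int\omega_0(W_i)\,d\mu_{0,i}+\int B(W_i)\,d\mu_{0,i}.$$
The first term on the right is at least $N_{0,i}(g_i)$, and $B(W_i)\ge0$. So the first term tends to $q(V)$ and the second tends to zero.

Put $f_i=L_ih_i=\delta_{\mu_i}W_i$. The measures $\mu_i$ and $\mu_{0,i}$ are uniformly comparable, so (2.4) and (2.2) give
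$$\|f_i\|^2\ge c\int\omega_0(W_i)\,d\mu_{0,i},\qquad \|f_i\|^2-N_i(f_i)=\int B(W_i)\,d\mu_i\longrightarrow0.$$
All these quantities are Hermitian forms in $V$, so the limits are uniform on $\{q=1\}$. For large $i$, the $f_i$ therefore form an $r$-dimensional space on which $N_i/\|\cdot\|^2\to1$ uniformly. If $r\ge1$, it follows that $\lambda_r(X_i)\to1$. By Theorem 3(2), $\dim\Lambda_1\ge r$.

**Step 4: conclusion.** By Step 1, $\Lambda_1$ lies in the image of the $r$-dimensional space $\mathfrak{hol}(X)$ under $V\mapsto\theta_V$. By Step 3, this map is an isomorphism onto $\Lambda_1$. The two distributional identities follow by differentiating $\theta_V=V^a\phi_a-\partial_aV^a$.

Local mollification of $\phi$ shows that, for $W\in\mathcal D$,
$$\langle\theta_V,\delta_\mu W\rangle=\int e^{-\phi}V^a\overline{W^b}\,\phi_{a\bar b}\,dx.$$
In (1.2), Cauchy–Schwarz gives $Q(\theta_V)\le\|V\|^2$. Taking $W=\chi V$ with cutoffs $\chi$ increasing to $1$ gives the opposite inequality. Thus $\|V\|^2=Q(\theta_V)=\|\theta_V\|^2$. $\square$

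**Comparison with [FHS].** Their sequences satisfy (B). The limit of the embeddings identifies their limit space with $X$, and identifies their weighted measure, after normalization, with $\mu$. By their Propositions 3.13 and 3.14, their operator has the same eigenvalues and eigenfunctions as ours.

If their limit is a "Ricci limit $\mathbb Q$-Fano space", this homeomorphism is holomorphic on the regular part, because the equation $\bar\partial=0$ passes to the limit. It is then an isomorphism of normal varieties, and their Kähler form is $\operatorname{Ric}\mu=\omega$. So Theorem 3(3) shows that both properties in their Remark 6.6 always hold.

## 7. Solitons: proof of Theorem 4

For $V\in\mathfrak{hol}(X)$ with flow $\Psi_t$, write $\Psi_t^*\mu=e^{-w_t}\mu$. On $X_{\rm reg}$,
$$w_t=w_t^0+u\circ\Psi_t-u,\qquad \partial_tw_t=\theta_V\circ\Psi_t,\qquad \partial_t\partial_{\bar t}w_t=\omega(V)\circ\Psi_t\ge0. \tag{7.1}$$
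In particular $|w_t|\le C+C|t|$.

The stabilizer $\mathcal K\subset\operatorname{Aut}(X)$ of $\mu$ is compact. Indeed, it is closed in $GL(H^0(X,-kK_X))$ and preserves the inner product defined by $\mu$. By (7.1), its Lie algebra is $\mathfrak k=\{V:\operatorname{Re}\theta_V=0\}$.

**Step 1: $F$ is bounded.** The function $\theta_\xi-F$ is holomorphic on $X_{\rm reg}$, hence constant. Since $\theta_\xi$ has mean zero, it is real. So $\sqrt{-1}\,\xi\in\mathfrak k$, and the closure of its real flow is a compact torus $T\subset\mathcal K$.

For $V=\xi$, the function $w_t(x)$ depends only on $\operatorname{Re}t$. It is convex and has uniformly linear growth. Its slope at zero is therefore bounded uniformly in $x$. Hence $\theta_\xi$ and $F$ are bounded.

**Step 2: each $\theta_V$ has finite full Dirichlet energy.** We have $\omega+dd^cw_t=\Psi_t^*\omega$ and $w_t\circ\Psi_{-t}=-w_{-t}$. Integration by parts for bounded potentials, on a resolution of $X$, gives
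$$\frac1m\int|\partial w_t|^2d\nu\le\int w_t\,d(\nu-\Psi_t^*\nu)=\int(w_t+w_{-t})\,d\nu. \tag{7.2}$$

Let $M_r(x)$ be the average of $w_t(x)$ over $|t|=r$. It is nonnegative by (7.1). The function
$$t\longmapsto\int w_t\,d\mu_0=\int w_t^0\,d\mu_0+\int u\,(e^{-w^0_{-t}}-1)\,d\mu_0$$
is smooth and vanishes at zero. Since $\nu\le C\mu_0$, we get $\int M_r\,d\nu\le C\int M_r\,d\mu_0=O(r^2)$.

Average (7.2) over $|t|=r$, divide by $r^2$, and let $r\to0$. Fatou's lemma gives
$$\int_{X_{\rm reg}}\big(|\partial\theta_V|^2+|\bar\partial\theta_V|^2\big)\,d\nu<\infty.$$
Thus $\theta_V\in W^{1,2}(X_{\rm reg},\omega,\mu)$.

The space $C_c^\infty(X_{\rm reg})$ is dense in this Sobolev space. To see this, truncate real and imaginary parts to reduce to bounded functions. Then use the cutoffs of Lemma 5.1, which satisfy
$$\int|\partial\chi|^2d\mu\le C\epsilon\int(\omega_0+dd^c\psi)\wedge\omega^{m-1}\le C\epsilon.$$

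**Step 3: the weights are nonnegative.** On $X_{\rm reg}$ we have $L=-\Delta-\bar\xi$. So for $f\in C_c^\infty(X_{\rm reg})$,
$$Q(\bar f)-Q(f)=\langle(\bar\xi-\xi)f,f\rangle. \tag{7.3}$$
Decompose $\mathfrak{hol}(X)$ into character spaces of $T$. On each of them, $-\operatorname{ad}\xi$ acts by a real scalar $\beta$. The map $V\mapsto\theta_V$ is $T$-equivariant. So if $V$ lies in such a space, then $\theta_V$ lies in a character space of functions on which $\bar\xi-\xi$ acts by $\beta$.

Approximate $\theta_V$ in $W^{1,2}$ by functions in $C_c^\infty(X_{\rm reg})$. Project them to that character space by averaging over $T$, which preserves compact support. Passing to the limit in (7.3) gives
$$Q(\overline{\theta_V})=Q(\theta_V)+\beta\|\theta_V\|^2=(1+\beta)\|\theta_V\|^2.$$
Since $\lambda_1(X)\ge1$, we conclude that $\beta\ge0$.

**Step 4: the structure of the Lie algebra.** If $\beta=0$, then $\overline{\theta_V}\in\Lambda_1$, and this function is annihilated by $\bar\xi-\xi$. By Theorem 3(3), the space of potentials of $\mathfrak{hol}_0$ is closed under conjugation. Hence
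$$\mathfrak{hol}_0=\mathfrak k_0\oplus\sqrt{-1}\,\mathfrak k_0,$$
where $\mathfrak k_0$ is the Lie algebra of the compact centralizer of $T$ in $\mathcal K$. So $\mathfrak{hol}_0$ is the Lie algebra of a reductive subgroup.

The Jacobi identity shows that $\mathfrak n=\bigoplus_{\beta>0}\mathfrak{hol}_\beta$ is an ideal. Its elements strictly raise the eigenvalues of $-\xi$ on the faithful representation $H^0(X,-kK_X)$, so they act nilpotently. The quotient by $\mathfrak n$ is $\mathfrak{hol}_0$. Therefore $\mathfrak n$ is the Lie algebra of the unipotent radical, and $\mathfrak{hol}_0$ is a Levi factor. In particular it is maximal among Lie algebras of reductive subgroups. $\square$
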